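\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bN{\mathbb{N}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}

\begin{document}

\title[A short proof of $L_q(L_p)$-regularity]{A short proof of $L_q(L_p)$-regularity for parabolic equations with low intensity kernels}
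\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kang and Park proved unique solvability and maximal $L_q(L_p)$-regularity for the equation
$$
\partial_t u=\cL^a u+f,\qquad u(0,\cdot)=0,
$$
where $\cL^a$ is the integro-differential operator with jumping kernel $a(t,y)j(|y|)$, and $j$ may have low intensity near the origin. We give a short proof of their results. We place below $j$ an explicit kernel with a smooth symbol, to which the Marcinkiewicz multiplier theorem applies. A random translation then adds the remaining jumps, and the Riesz--Thorin theorem turns the resulting a priori estimate into a bound for $\cL^a$ itself. No heat kernel estimate is needed. The proof works for every nonincreasing L\'evy density $j$, without scaling or differentiability conditions, and the constants do not depend on $j$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

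When particles move by jumps, their diffusion is governed by a parabolic equation in which the generator of a L\'evy process takes the place of the Laplacian. As for the heat equation, one asks whether each term of the equation is as integrable as the forcing term. This article concerns the equation $\partial_tu=\cL^au+f$, where
\begin{equation}\label{e:La}
\cL^a v(x)=\int_{\bR^d}\left(v(x+y)-v(x)-\nabla v(x)\cdot y\,\mathbf 1_{|y|\le1}\right)a(t,y)j(|y|)\,dy.
\end{equation}
Here $j$ is nonincreasing, and the measurable coefficient $a$ lies between two positive constants. For $a\equiv1$ we call the operator $\cL$ and its symbol $-\psi$. The kernels of main interest have low intensity, such as those comparable to $r^{-d}$ near zero. For them $\psi$ grows more slowly than any power, and it need not be smooth.

We first recall some earlier work. The $L_p$-theory for kernels of stable type goes back to Mikulevi\v{c}ius and Pragarauskas \cite{MP92}. Rough coefficients and singular L\'evy measures were treated in \cite{DK12,MP14,Z13}, and generators of additive processes in \cite{KKK19}. More recently, Dong and Ryu \cite{DR26} considered general L\'evy measures of a fixed order in $(0,2)$. Choi, Kang and Park \cite{CKP26} developed a weighted theory under scaling conditions with positive exponents.

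Low intensity kernels are the subject of the paper \cite{KP} of Kang and Park. They assume that $(-1)^nj^{(n)}(r)\asymp r^{-d-n}\ell(r^{-1})$ for $n\le4$, with further conditions on $j$ and $\ell$ which allow $\ell$ to vary slowly at infinity. Their main result \cite[Theorem 2.15]{KP} is the $L_q(L_p)$-theory for $\cL$. Its proof goes through pointwise bounds for derivatives of the heat kernel in several regimes, a BMO estimate, and a vector-valued Calder\'on--Zygmund theorem. The coefficient $a$ is added in \cite[Theorem 2.16]{KP} by the method of \cite{CKP23}, which uses additive processes and multipliers of the type studied by Ba\~nuelos and Bogdan \cite{BB07}. For $a\equiv1$, the basic estimate also follows from a general theorem of Lamberton \cite{L87}, which rests on transference for analytic contraction semigroups. We use none of these results.

Our proof treats both theorems of \cite{KP} at once. It has three steps.
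\begin{enumerate}
\item We put one smooth bump below $j$ on each dyadic annulus. This gives a kernel $j_0\le j$ whose operator $\cA$ has a smooth symbol comparable to that of $\cL$. The Marcinkiewicz theorem yields $\|\cA u\|\le K\|\partial_tu-\cA u\|$.
\item Averaging over a random translation gives $\|\cA u\|\le K\|\partial_tu-\cA u-\mathcal Bu\|$, where $\mathcal B$ is another jump operator. The constant does not change.
\item We use the second step with $\lambda\mathcal B$ in place of $\mathcal B$. It shows that $\lambda\mathcal B(\cA+\lambda\mathcal B)^{-1}$ is bounded on every $L_r$, $1<r<\infty$, uniformly in $\lambda>0$. If the symbol of $\mathcal B$ is dominated by that of $\cA$, the norm on $L_2$ is $O(\lambda)$. The norm on $L_p$ is then at most $1/2$ for small $\lambda$, and $\|\mathcal Bv\|_{L_p}\le C\|\cA v\|_{L_p}$ follows.
\end{enumerate}
Thus a multiplier theorem is used only once, for an explicit smooth symbol, and neither $j$ nor $\psi$ is ever differentiated. The other quoted results are the Riesz--Thorin theorem and the existence of additive processes. Besides being short, the argument removes the function $\ell$ and all the conditions involving it. It also applies to coefficients which are not even in $y$; see Remark \ref{r:compare}.

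The second step is a known device. It comes from work of Krylov, and Krylov and Priola \cite{KrP17} give a general account. For non-local equations it appears in \cite{Z13,MP14,KKK19,CKP23}. In particular, \cite{Z13,MP14} reduce a rough kernel to a minorant of stable type, whose existence is assumed. In the first step we construct the minorant from monotonicity alone. Improving an operator norm by interpolation with $L_2$, and then inverting, is also a classical idea; compare Meyers \cite{M63}. We have not seen it used as in the third step, where the boundedness of a non-local operator is deduced from the a priori estimate.

Our notation is as follows. We put $\bN_0=\bN\cup\{0\}$ and $s\wedge t=\min\{s,t\}$. The spaces $L_p$, $W_p^m$ and $\cS$ are the complex Lebesgue, Sobolev and Schwartz spaces on $\bR^d$. The Fourier transform in $x$ is $\hat v(\xi)=\int e^{-i\xi\cdot x}v(x)\,dx$, and $\cF_{d+1}$ is the Fourier transform in $(t,x)$. A constant $C(\cdots)$ depends only on the listed quantities and may change at each occurrence. We write $A\asymp B$ when $A/B$ lies between two positive constants.

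\section{Main results}\label{s:main}

The following hypothesis is in force throughout.

\begin{assumption}\label{a:j}
The function $j:(0,\infty)\to[0,\infty)$ is nonincreasing, is not identically zero, and satisfies
$$
\int_{\bR^d}(1\wedge|y|^2)j(|y|)\,dy<\infty.
$$
\end{assumption}

We write $j(y)=j(|y|)$. A measurable function $k=k(t,y)$ is called an \emph{admissible kernel} if $0\le k\le Nj$ for some constant $N$. For such $k$ let
\begin{align*}
\cL_kv(x)&=\int_{\bR^d}\left(v(x+y)-v(x)-\nabla v(x)\cdot y\,\mathbf 1_{|y|\le1}\right)k(t,y)\,dy,\\
\psi_k(t,\xi)&=\int_{\bR^d}\left(1-e^{i\xi\cdot y}+i\xi\cdot y\,\mathbf 1_{|y|\le1}\right)k(t,y)\,dy.
\end{align*}
The operator $\cL_k$ has symbol $-\psi_k$, and $\operatorname{Re}\psi_k\ge0$. In this notation $\cL=\cL_j$, $\psi=\psi_j\ge0$ and $\cL^a=\cL_{aj}$. Taylor's formula for $|y|\le1$ and the triangle inequality for $|y|>1$ give
\begin{equation}\label{e:taylor}
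\|\cL_kv\|_{W_p^m}\le C(d,m,N,j)\|v\|_{W_p^{m+2}},\qquad 1\le p<\infty,\quad m\in\bN_0.
\end{equation}

Each admissible kernel has an associated \emph{additive process}. This is an $\bR^d$-valued process $Z$ with $Z_0=0$, independent increments, and right continuous paths with left limits, such that
\begin{equation}\label{e:Z}
\bE\,e^{i\xi\cdot(Z_t-Z_s)}=\exp\left(-\int_s^t\psi_k(r,\xi)\,dr\right),\qquad 0\le s\le t.
\end{equation}
Its existence is \cite[Theorems 9.8 and 11.5]{Sato}, applied to the L\'evy measures $\big(\int_0^tk(r,y)\,dr\big)dy$.

We use the function spaces of \cite{KP}. Let $\Lambda^\gamma=(1-\cL)^{\gamma/2}$ be the operator with symbol $(1+\psi)^{\gamma/2}$.

\begin{definition}\label{d:spaces}
Let $p,q\in(1,\infty)$, $\gamma\in\bR$ and $T\in(0,\infty)$.

(i) The space $H_p^{\psi,\gamma}$ is the completion of $\cS$ in the norm $\|\Lambda^\gamma v\|_{L_p}$. We set
$$
\bH^{\psi,\gamma}_{q,p}(T)=L_q((0,T);H_p^{\psi,\gamma}),\qquad \bL_{q,p}(T)=L_q((0,T);L_p).
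$$

(ii) Let $C^\infty_{p,0}(T)$ be the set of functions $u$ such that $u(0,\cdot)=0$ and $u\in C^1([0,T];W_p^m)$ for all $m$. The solution space $\bH^{\psi,\gamma+2}_{q,p,0}(T)$ is the completion of $C^\infty_{p,0}(T)$ in the norm
$$
\|u\|_{\bH^{\psi,\gamma+2}_{q,p,0}(T)}=\|u\|_{\bH^{\psi,\gamma+2}_{q,p}(T)}+\|\partial_tu\|_{\bH^{\psi,\gamma}_{q,p}(T)}.
$$
\end{definition}

All computations will be made in the classes
$$
W_1^\infty=\bigcap_mW_1^m,\qquad
\cD_T=\bigcap_mL_\infty((0,T);W_1^m),\qquad
\cU_T=\left\{t\mapsto\int_0^tg(s)\,ds:\ g\in\cD_T\right\}.
$$
A function in $W_1^\infty$ belongs to every $W_p^m$ by the Sobolev embedding, and its Fourier transform decays faster than any power. The next lemma is routine, and its proof is in the Appendix.

\begin{lemma}\label{l:basic}
(i) Let $k$ be admissible and independent of $t$, and let $\varepsilon,\beta>0$. The operator $(\varepsilon-\cL_k)^{-\beta}$ with symbol $(\varepsilon+\psi_k)^{-\beta}$ is convolution with a positive measure of mass $\varepsilon^{-\beta}$.

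(ii) For $\gamma\in\bR$, the operator $\Lambda^\gamma$ maps each of $W_1^\infty$, $\cD_T$ and $\cU_T$ into itself.

(iii) For $p,q,\gamma,T$ as in Definition \ref{d:spaces}, $\cD_T$ is a dense subspace of $\bH^{\psi,\gamma}_{q,p}(T)$, and $\cU_T$ is a dense subspace of $\bH^{\psi,\gamma+2}_{q,p,0}(T)$.
\end{lemma}

We can now state the two theorems.

\begin{theorem}\label{t:main}
Let $j$ satisfy Assumption \ref{a:j}, and let $p,q\in(1,\infty)$, $\gamma\in\bR$, $T\in(0,\infty)$. For each $f\in\bH^{\psi,\gamma}_{q,p}(T)$ there is exactly one $u\in\bH^{\psi,\gamma+2}_{q,p,0}(T)$ such that $\partial_tu=\cL u+f$. It satisfies
\begin{align*}
\|u\|_{\bH^{\psi,\gamma+2}_{q,p,0}(T)}&\le(C+T)\|f\|_{\bH^{\psi,\gamma}_{q,p}(T)},\\
\|\cL u\|_{\bH^{\psi,\gamma}_{q,p}(T)}&\le C\|f\|_{\bH^{\psi,\gamma}_{q,p}(T)},
\end{align*}
with $C=C(d,p,q)$.
\end{theorem}

We say that an admissible kernel $k$ has the \emph{cancellation property} if
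\begin{equation}\label{e:cancel}
\int_{r<|y|<R}y\,k(t,y)\,dy=0\qquad\text{for all }t>0\text{ and }0<r<R<\infty.
\end{equation}
Every kernel which is even in $y$ has this property.

\begin{theorem}\label{t:coeff}
Let $j,p,q,\gamma,T$ be as in Theorem \ref{t:main}. Let $a=a(t,y)$ be measurable with $0<a_0\le a\le a_1<\infty$, and suppose that $aj$ has the cancellation property. Then $\cL^a$ extends to a bounded operator from $H_p^{\psi,\gamma+2}$ to $H_p^{\psi,\gamma}$, uniformly in $t$. For each $f\in\bH^{\psi,\gamma}_{q,p}(T)$ there is exactly one $u\in\bH^{\psi,\gamma+2}_{q,p,0}(T)$ such that $\partial_tu=\cL^au+f$. It satisfies
\begin{align}
\|u\|_{\bH^{\psi,\gamma+2}_{q,p,0}(T)}&\le(C+T)\|f\|_{\bH^{\psi,\gamma}_{q,p}(T)},\label{e:full}\\
\|\cL u\|_{\bH^{\psi,\gamma}_{q,p}(T)}+\|\cL^au\|_{\bH^{\psi,\gamma}_{q,p}(T)}&\le C\|f\|_{\bH^{\psi,\gamma}_{q,p}(T)},\label{e:top}
\end{align}
with $C=C(d,p,q,a_0,a_1)$.
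\end{theorem}

\begin{remark}\label{r:compare}
(i) Assumption \ref{a:j} is part of the standing hypotheses in \cite[Section 2]{KP}, where the kernel is called $j_d$. Hence Theorems \ref{t:main} and \ref{t:coeff} contain \cite[Theorems 2.15 and 2.16]{KP}.

(ii) The argument indicated in \cite{KP} for the second theorem uses the multiplier $(\operatorname{Re}\psi_{aj})/\psi$. This represents $\cL^a\cL^{-1}$ when $a$ is even in $y$, but for $d\ge2$ condition \eqref{e:cancel} is weaker than evenness. For example, let $d=2$ and $a(y)=2+\cos3\vartheta$, where $\vartheta$ is the polar angle of $y$. Then $aj$ satisfies \eqref{e:cancel}, while $\psi_{aj}$ is not real, by uniqueness in the L\'evy--Khintchine formula. The proof below allows complex symbols.
\end{remark}

\section{Estimates of an auxiliary symbol and its derivatives}\label{s:symbol}

Fix a radial function $\eta\in C_c^\infty(\{1/2<|y|<1\})$, depending only on $d$, with $0\le\eta\le1$ and $\eta\not\equiv0$. Define
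$$
j_0(y)=\sum_{n\in\bZ}j(2^n)\,\eta(2^{-n}y),\qquad \cA=\cL_{j_0},\qquad \phi=\psi_{j_0}.
$$
The $n$th term is supported in $\{2^{n-1}<|y|<2^n\}$, where $j(y)\ge j(2^n)$. These annuli are disjoint, so
\begin{equation}\label{e:minor}
0\le j_0\le j.
\end{equation}

\begin{lemma}\label{l:phi}
(i) The function $\phi$ is positive and smooth on $\bR^d\setminus\{0\}$, and for each multi-index $\sigma$,
$$
|\xi|^{|\sigma|}|D^\sigma\phi(\xi)|\le C(d,\sigma)\phi(\xi).
$$

(ii) If $0\le k\le j$ and $k$ has the cancellation property, then $|\psi_k|\le C_0\phi$ with $C_0=C_0(d)$.
\end{lemma}

\begin{proof}
Put $w_n=2^{nd}j(2^n)$. A change of variables gives
\begin{equation}\label{e:series}
\phi(\xi)=\sum_{n\in\bZ}w_n\Phi(2^n\xi),\qquad
\Phi(\xi)=\int_{\bR^d}(1-\cos(\xi\cdot y))\eta(y)\,dy=\hat\eta(0)-\hat\eta(\xi).
\end{equation}
The function $\Phi$ is positive away from the origin and tends to $\hat\eta(0)>0$ at infinity. At the origin $\Phi$ and $\nabla\Phi$ vanish, and the Hessian is positive definite. The derivatives of $\Phi$ of positive order are Schwartz functions. Therefore
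\begin{equation}\label{e:Phi}
\Phi(\xi)\asymp1\wedge|\xi|^2,\qquad |\xi|^{|\sigma|}|D^\sigma\Phi(\xi)|\le C(d,\sigma)\Phi(\xi).
\end{equation}

(i) Some $w_n$ is positive, so $\phi>0$ away from the origin. By \eqref{e:minor}, $\phi$ is finite, and hence $\sum_nw_n(1\wedge4^n)<\infty$. By \eqref{e:Phi}, the series \eqref{e:series} and all its termwise derivatives converge locally uniformly on $\bR^d\setminus\{0\}$, and
$$
|\xi|^{|\sigma|}|D^\sigma\phi(\xi)|\le\sum_nw_n|2^n\xi|^{|\sigma|}|(D^\sigma\Phi)(2^n\xi)|\le C(d,\sigma)\phi(\xi).
$$

(ii) Both sides vanish at $\xi=0$, so let $\xi\ne0$. By \eqref{e:cancel} we may replace $\mathbf 1_{|y|\le1}$ by $\mathbf 1_{|y|\le1/|\xi|}$ in the definition of $\psi_k$. We then use $k(t,y)\le j(2^n)$ for $2^n\le|y|<2^{n+1}$, and \eqref{e:Phi}, to get
\[
|\psi_k(t,\xi)|\le2\int_{\bR^d}(1\wedge|\xi|^2|y|^2)k(t,y)\,dy
\le C(d)\sum_nw_n(1\wedge|2^n\xi|^2)\le C_0\phi(\xi).\qedhere
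\]
\end{proof}

\begin{lemma}\label{l:m}
Let $m(\tau,\xi)=\phi(\xi)/(i\tau+\phi(\xi))$. For $\tau\in\bR$, $\xi\ne0$, $\alpha\in\{0,1\}$ and $\sigma\in\{0,1\}^d$,
$$
|\tau^\alpha\xi^\sigma\partial_\tau^\alpha D_\xi^\sigma m(\tau,\xi)|\le C(d).
$$
\end{lemma}

\begin{proof}
The function $F(\tau,s)=s/(i\tau+s)$ is smooth and homogeneous of degree zero on $\bR^2\setminus\{0\}$. The same holds for each $\tau^\alpha s^n\partial_\tau^\alpha\partial_s^nF$, which is therefore bounded. By the chain rule, $\tau^\alpha\xi^\sigma\partial_\tau^\alpha D_\xi^\sigma m$ is a sum of at most $C(d)$ terms of the form
$$
\left(\tau^\alpha s^n\partial_\tau^\alpha\partial_s^nF\right)\Big|_{s=\phi(\xi)}\ \prod_{l=1}^n\frac{\xi^{\sigma_l}D^{\sigma_l}\phi(\xi)}{\phi(\xi)},
$$
where $0\le n\le d$ and $\sigma_1+\dots+\sigma_n=\sigma$. Lemma \ref{l:phi} (i) bounds each quotient.
\end{proof}

\section{Estimation of solution: averaging and interpolation}\label{s:est}

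We begin by solving the equation for data which are smooth in $x$.

\begin{lemma}\label{l:rep}
Let $k$ be admissible. Then $\partial_t-\cL_k$ is a bijection from $\cU_T$ onto $\cD_T$. If $u\in\cU_T$ and $f=\partial_tu-\cL_ku$, then
\begin{equation}\label{e:rep}
\hat u(t,\xi)=\int_0^t\exp\left(-\int_s^t\psi_k(r,\xi)\,dr\right)\hat f(s,\xi)\,ds,
\end{equation}
and $\|u\|_{\bL_{q,p}(T)}\le T\|f\|_{\bL_{q,p}(T)}$ for $p,q\in(1,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{e:taylor}, $\cL_k$ maps $\cD_T$ into itself. For $u,f\in\cD_T$, the Fourier transform turns the identity $u(t)=\int_0^t(\cL_ku+f)\,ds$ into a scalar linear equation for each $\xi$, whose only solution is \eqref{e:rep}. This proves \eqref{e:rep} and injectivity.

Given $f\in\cD_T$, let $Z$ be the additive process of $k$ and put
$$
u(t,x)=\int_0^t\bE f(s,x+Z_t-Z_s)\,ds.
$$
By Minkowski's inequality, $u\in\cD_T$ and $\|u(t)\|_{L_p}\le\int_0^t\|f(s)\|_{L_p}\,ds$, which gives the stated bound. By \eqref{e:Z}, $u$ satisfies \eqref{e:rep}. Hence $u\in\cU_T$ and $\partial_tu-\cL_ku=f$.
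\end{proof}

Next we recall the Marcinkiewicz multiplier theorem. See \cite[Chapter IV, \S6]{Stein} for $p=q$, and Lizorkin \cite{Liz70} for mixed norms.

\begin{theorem}[Marcinkiewicz, Lizorkin]\label{t:ML}
Let $m$ be smooth off the coordinate hyperplanes of $\bR^{d+1}$, and suppose that $|\zeta^\alpha D^\alpha m(\zeta)|\le M$ there for all $\alpha\in\{0,1\}^{d+1}$. Then, for $p,q\in(1,\infty)$ and $g\in L_2(\bR^{d+1})\cap L_q(\bR;L_p)$,
$$
\|\cF_{d+1}^{-1}(m\,\cF_{d+1}g)\|_{L_q(\bR;L_p)}\le C(d,p,q)M\|g\|_{L_q(\bR;L_p)}.
$$
\end{theorem}

The point of the following estimate is that its constant does not depend on $k$.

\begin{proposition}\label{p:lower}
Let $p,q\in(1,\infty)$. There is a constant $K_{q,p}$, depending only on $d,p,q$, such that for every admissible kernel $k\ge j_0$ and every $T\in(0,\infty)$,
\begin{equation}\label{e:par}
\|\cA u\|_{\bL_{q,p}(T)}\le K_{q,p}\|\partial_tu-\cL_ku\|_{\bL_{q,p}(T)},\qquad u\in\cU_T.
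\end{equation}
If in addition $k$ is independent of $t$, then
\begin{equation}\label{e:ell}
\|\cA v\|_{L_p}\le K_{p,p}\|\cL_kv\|_{L_p},\qquad v\in W_1^\infty.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=\partial_tu-\cL_ku$.

\textbf{Step 1.} Suppose that $k=j_0$, and extend $f$ by zero for $t\notin(0,T)$. For $\xi\ne0$, the function $m(\cdot,\xi)$ of Lemma \ref{l:m} is the Fourier transform of $t\mapsto\phi(\xi)e^{-t\phi(\xi)}\mathbf 1_{t>0}$. So \eqref{e:rep} shows that
$$
-\cA u=\cF_{d+1}^{-1}(m\,\cF_{d+1}f)\qquad\text{on }(0,T)\times\bR^d.
$$
Lemma \ref{l:m} and Theorem \ref{t:ML} give \eqref{e:par}, and this fixes $K_{q,p}$.

\textbf{Step 2.} For general $k\ge j_0$, let $Z$ be the additive process of the admissible kernel $k-j_0$. For each path of $Z$, the function $f^Z(t,x)=f(t,x-Z_t)$ belongs to $\cD_T$. Let $w^Z\in\cU_T$ be the solution of $\partial_tw^Z=\cA w^Z+f^Z$. By \eqref{e:rep}, \eqref{e:Z} and the identity $\phi+\psi_{k-j_0}=\psi_k$,
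$$
\bE\left[e^{i\xi\cdot Z_t}\,\widehat{w^Z}(t,\xi)\right]
=\int_0^te^{-(t-s)\phi(\xi)}\,\bE\left[e^{i\xi\cdot(Z_t-Z_s)}\right]\hat f(s,\xi)\,ds=\hat u(t,\xi).
$$
Multiply by $-\phi(\xi)$ and invert the Fourier transform. Fubini's theorem applies, since $\phi$ grows at most quadratically and $\hat f(s,\cdot)$ decays rapidly, uniformly in $s$. We obtain
$$
\cA u(t,x)=\bE\left[(\cA w^Z)(t,x+Z_t)\right].
$$
A translation in $x$ which depends on $t$ preserves the norm of $\bL_{q,p}(T)$. Hence, by Minkowski's inequality and Step 1,
$$
\|\cA u\|_{\bL_{q,p}(T)}\le\bE\|\cA w^Z\|_{\bL_{q,p}(T)}\le K_{q,p}\,\bE\|f^Z\|_{\bL_{q,p}(T)}=K_{q,p}\|f\|_{\bL_{q,p}(T)}.
$$

\textbf{Step 3.} Let $k$ be independent of $t$. Apply \eqref{e:par} with $q=p$ to $u(t,x)=tv(x)$, and divide by $(\int_0^Tt^p\,dt)^{1/p}$. This gives
$$
\|\cA v\|_{L_p}\le K_{p,p}\left((p+1)^{1/p}T^{-1}\|v\|_{L_p}+\|\cL_kv\|_{L_p}\right).
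$$
Letting $T\to\infty$ proves \eqref{e:ell}.
\end{proof}

So far we have estimated only $\cA u$. We now deduce from \eqref{e:ell} an inequality in the opposite direction.

\begin{proposition}\label{p:upper}
Let $p\in(1,\infty)$. Suppose that $k$ is independent of $t$, satisfies $0\le k\le j$, and has the cancellation property. Then
$$
\|\cL_kv\|_{L_p}\le C(d,p)\|\cA v\|_{L_p},\qquad v\in W_1^\infty.
$$
\end{proposition}

\begin{proof}
Choose $r\in(1,\infty)$ and $\theta\in(0,1)$, depending only on $p$, with $1/p=\theta/2+(1-\theta)/r$. For $\varepsilon,\lambda>0$ put
$$
R=(\varepsilon-\cA-\lambda\cL_k)^{-1},\qquad S=\lambda\cL_kR.
$$
The operator $\cA+\lambda\cL_k$ has the admissible kernel $j_0+\lambda k\ge j_0$. By Lemma \ref{l:basic} (i), $R$ preserves $W_1^\infty$ and $\varepsilon R$ is a contraction on $L_r$. So for $g\in W_1^\infty$, estimate \eqref{e:ell} gives
\begin{align*}
\|Sg\|_{L_r}&\le\|(\cA+\lambda\cL_k)Rg\|_{L_r}+\|\cA Rg\|_{L_r}\\
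&\le(1+K_{r,r})\|(\cA+\lambda\cL_k)Rg\|_{L_r}\\
&=(1+K_{r,r})\|\varepsilon Rg-g\|_{L_r}\le2(1+K_{r,r})\|g\|_{L_r}.
\end{align*}
Since $\operatorname{Re}\psi_k\ge0$, Lemma \ref{l:phi} (ii) shows that the symbol of $S$ has modulus
$$
\frac{\lambda|\psi_k|}{|\varepsilon+\phi+\lambda\psi_k|}\le\frac{\lambda C_0\phi}{\varepsilon+\phi}\le C_0\lambda.
$$
Thus $S$ has norm at most $C_0\lambda$ on $L_2$. The $L_r$ bound extends to $L_2\cap L_r$ by density, and the Riesz--Thorin theorem yields
$$
\|S\|_{L_p\to L_p}\le(C_0\lambda)^\theta(2+2K_{r,r})^{1-\theta}.
$$
Fix $\lambda=\lambda(d,p)>0$ so that the right side is at most $1/2$. This choice does not depend on $\varepsilon$.

Given $v\in W_1^\infty$, take $g=(\varepsilon-\cA-\lambda\cL_k)v$. Then $Sg=\lambda\cL_kv$, and so
$$
\lambda\|\cL_kv\|_{L_p}\le\frac12\|\varepsilon v-\cA v\|_{L_p}+\frac\lambda2\|\cL_kv\|_{L_p}.
$$
All terms are finite by \eqref{e:taylor}. We absorb the last one and let $\varepsilon\downarrow0$ to get $\|\cL_kv\|_{L_p}\le\lambda^{-1}\|\cA v\|_{L_p}$.
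\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:coeff}}\label{s:proof}

Theorem \ref{t:main} is the case $a\equiv1$ of Theorem \ref{t:coeff}, so we prove the latter.

\smallskip
\noindent\textbf{Step 1} (Continuity of the operator).
Fix $t$ and $v\in W_1^\infty$. Apply Proposition \ref{p:upper} to the kernels $j$ and $a(t,\cdot)j/a_1$. This gives
\begin{equation}\label{e:compare}
\|\cL v\|_{L_p}+a_1^{-1}\|\cL^av\|_{L_p}\le C(d,p)\|\cA v\|_{L_p}.
\end{equation}
Lemma \ref{l:basic} (i) gives $\|v\|_{L_p}\le\|\Lambda^2v\|_{L_p}$. Since $\cL v=v-\Lambda^2v$, estimate \eqref{e:ell} with $k=j$ shows that
$$
\|\cA v\|_{L_p}\le K_{p,p}\|\cL v\|_{L_p}\le2K_{p,p}\|\Lambda^2v\|_{L_p}.
$$
We may replace $v$ by $\Lambda^\gamma v$, and Fourier multipliers commute. Hence $\cL$ and $\cL^a$ extend to bounded operators from $H_p^{\psi,\gamma+2}$ to $H_p^{\psi,\gamma}$, uniformly in $t$. In particular, the operator
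$$
P=\partial_t-\cL^a:\ \bH^{\psi,\gamma+2}_{q,p,0}(T)\to\bH^{\psi,\gamma}_{q,p}(T)
$$
is bounded.

\smallskip
\noindent\textbf{Step 2} (Estimates and uniqueness).
Let $u\in\cU_T$ and $f=Pu$, and write $\|\cdot\|$ for the norm of $\bL_{q,p}(T)$. We use Proposition \ref{p:lower} with $a_0j$ in place of $j$. This replaces $j_0$ and $\cA$ by $a_0j_0$ and $a_0\cA$, and leaves $K_{q,p}$ unchanged. Since $aj\ge a_0j_0$, we get $a_0\|\cA u\|\le K_{q,p}\|f\|$. Together with \eqref{e:compare}, this gives
$$
\|\cL u\|+\|\cL^au\|\le C(d,p,q)\,\frac{1+a_1}{a_0}\,\|f\|.
$$
By Lemma \ref{l:rep} and the equation,
$$
\|\Lambda^2u\|+\|\partial_tu\|\le\|u\|+\|\cL u\|+\|\cL^au\|+\|f\|\le\big(T+C(d,p,q,a_0,a_1)\big)\|f\|.
$$
Applying these two inequalities to $\Lambda^\gamma u\in\cU_T$, we obtain \eqref{e:full} and \eqref{e:top} for $u\in\cU_T$ and $f=Pu$. By Step 1 and Lemma \ref{l:basic} (iii), they hold for every $u\in\bH^{\psi,\gamma+2}_{q,p,0}(T)$. In particular $P$ is injective.

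\smallskip
\noindent\textbf{Step 3} (Existence).
By \eqref{e:full}, the range of $P$ is closed. By Lemma \ref{l:rep} it contains $\cD_T$, which is dense in $\bH^{\psi,\gamma}_{q,p}(T)$. Hence $P$ is onto. \qed

\appendix

\section{Proof of Lemma \ref{l:basic}}

(i) Let $Z$ be the additive process of $k$. Since $\operatorname{Re}\psi_k\ge0$, formula \eqref{e:Z} gives
$$
(\varepsilon+\psi_k(\xi))^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty t^{\beta-1}e^{-\varepsilon t}\,\bE\,e^{i\xi\cdot Z_t}\,dt.
$$
The right side is the Fourier transform of a positive measure of mass $\varepsilon^{-\beta}$.

(ii) For $n\in\bN$ with $n>\gamma/2$, write $\Lambda^\gamma=(1-\cL)^n(1-\cL)^{-(n-\gamma/2)}$. By (i) and \eqref{e:taylor},
\begin{equation}\label{e:Lambda}
\Lambda^\gamma:W_p^{m+2n}\to W_p^m\quad\text{is bounded for }1\le p<\infty,\ m\in\bN_0.
\end{equation}
The case $p=1$ proves (ii).

(iii) Fix $n\in\bN$ with $n>\gamma/2+1$. By \eqref{e:Lambda} and the density of $\cS$ in $W_p^{2n}$, the space $W_p^{2n}$ is continuously embedded in both $H_p^{\psi,\gamma}$ and $H_p^{\psi,\gamma+2}$. Put $Y=L_q((0,T);W_p^{2n})$. Then $\cD_T\subset Y\subset\bH^{\psi,\gamma}_{q,p}(T)$. Moreover $\cD_T$ contains the simple functions with values in $\cS$, which are dense in $\bH^{\psi,\gamma}_{q,p}(T)$. This is the first assertion.

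For $g\in Y$ let $Ig(t)=\int_0^tg(s)\,ds$. The two embeddings give
$$
\|Ig\|_{\bH^{\psi,\gamma+2}_{q,p}(T)}+\|\partial_tIg\|_{\bH^{\psi,\gamma}_{q,p}(T)}\le C\|g\|_Y,
$$
with $C$ independent of $g$. The space $Y_0=C_c^\infty((0,T)\times\bR^d)$ is dense in $Y$, so $I(Y_0)$ is dense in $I(Y)$ for the norm on the left. Both $\cU_T$ and $C^\infty_{p,0}(T)$ contain $I(Y_0)$ and are contained in $I(Y)$. They therefore have the same completion, which is $\bH^{\psi,\gamma+2}_{q,p,0}(T)$. \qed

\end{document}
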